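# Optimal scaling and accelerated mixing for Hamiltonian Monte Carlo in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamiltonian Monte Carlo (HMC) has long been expected to sample a smooth $N$-dimensional target with condition number $\kappa$ using about $\sqrt\kappa\,N^{1/4}$ gradient evaluations. We prove this, from a warm start and up to logarithmic factors, for the standard algorithm: leapfrog integration, a uniformly random number of steps and one Metropolis test. We also show that no state-independent tuning does better in the worst case. The targets need no product or Gaussian structure. They satisfy a Poincaré inequality, and their derivative tensors are no larger, in Frobenius norm, than those of an analytic product measure. Every logistic regression posterior with an isotropic Gaussian prior is covered, and convexity can be relaxed. For such targets the best previous bound with the factor $N^{1/4}$ was $\kappa N^{1/4}$ for HMC, and $\kappa^{3/4}N^{1/4}$ for a kinetic Langevin variant. The proof shows that, at a step size close to $N^{-1/4}$, the leapfrog energy error stays small over very long trajectories, uniformly in $\kappa$. A discrete hypocoercivity argument converts this into mixing in logarithmically many iterations.

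## 1. Introduction

Two numbers govern the cost of sampling a distribution $\pi\propto e^{-V}$ on $\mathbb R^N$ by Markov chain Monte Carlo. One is the dimension $N$. The other is the condition number $\kappa$, the squared ratio of the longest to the shortest length scale of $\pi$. This paper determines how the cost of HMC [12, 20] depends on both.

An iteration of HMC draws a Gaussian momentum, follows Hamilton's equations for a number of leapfrog steps of size $h$, and accepts the endpoint with a probability determined by the error in the energy. With a single step it is the Metropolis-adjusted Langevin algorithm (MALA).

The theory of optimal scaling began with i.i.d. product targets. For these, the random walk Metropolis algorithm needs order $N$ steps [24] and MALA needs order $N^{1/3}$ [25]. Pillai, Stuart and Thiéry [23] carried the second result over to measures having a density with respect to a Gaussian on a Hilbert space. For HMC the product analysis gives $N^{1/4}$ [5], and going beyond products is part of the first open problem listed in [23].

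More is expected of HMC than a better power of $N$. Take the shortest length scale to be one. Arguments going back to lattice field theory [16] suggest that $h\asymp N^{-1/4}$ keeps the energy error bounded however long the trajectory is. They also suggest that one trajectory of duration $\sqrt\kappa$ crosses the target. The predicted number of gradient evaluations is therefore
$$\sqrt\kappa\,N^{1/4}.\tag{1.1}$$

Apers, Gribling and Szilágyi [1] proved (1.1) for Gaussians. The factor $\sqrt\kappa$ is also known for the exact Hamiltonian flow on log-concave targets [13, 18, 19]. To describe what is known for Metropolized discretizations on non-Gaussian targets, let $L$ and $\gamma L^{3/2}$ be the Lipschitz constants of $\nabla V$ and $\nabla^2V$. All three bounds below are from warm starts and omit logarithms.

- Chen, Gatmiry and Jiang [10] obtain $(1+\gamma)^{2/3}\kappa N^{1/4}$ for HMC under isoperimetry, with $\gamma$ measured in Frobenius norm.
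- Bou-Rabee obtains $\sqrt{\kappa N}+\gamma^{1/2}(\kappa N)^{3/4}$ for strongly convex $V$, with $\gamma$ measured in operator norm. He treats a kinetic Langevin sampler with a persistent uniform variable in [6], and randomized HMC in [7].
- Oberdörster [21] obtains $(\kappa^{1/2}+\gamma^{1/2}\kappa^{3/4})N^{1/4}$ for the sampler of [6], for strongly convex $V$ and with $\gamma$ in Frobenius norm.

The last bound equals (1.1) when $\gamma=O(\kappa^{-1/2})$, that is, when the Hessian is nearly constant on the shortest scale. For $\gamma$ of order one, none of the bounds improves on $\kappa^{3/4}$. This is pointed out in [6] for logistic regression, where the measured cost grows roughly like the square root of the condition number at the mode.

Our main contribution is a proof of (1.1) for standard HMC with $\gamma$ of order one, under bounds on the higher derivatives of $V$. We also prove a matching lower bound. With a bound on the third derivative alone, the same method gives $\kappa^{3/4}N^{1/4}$ for standard HMC. Neither upper bound needs strong convexity.

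These are results about HMC, and not about the best possible use of a gradient oracle. Recent proximal samplers [9, 28] attain (1.1) from a warm start with only a Lipschitz gradient. For $\kappa\le2$, subpolynomially many queries suffice if computation is unrestricted [22]. Like the scaling limits above, our theorem concerns a chain started near equilibrium. The production of warm starts for HMC is studied in [29].

Section 2 describes the setting and states the results. Section 3 deduces the main theorem from an energy conservation estimate. That estimate and the lower bound are proved in Section 4, and Section 5 lists some remaining questions.

## 2. Main theorem

We introduce the targets in Sections 2.1 and 2.2 and the algorithm in Section 2.3. Section 2.4 explains the scaling informally, and Section 2.5 contains the statements. The following conventions apply throughout.

- The letters $c,C$ denote positive absolute constants. We write $a\lesssim b$ or $a=O(b)$ when $|a|\le Cb$.
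- The symbol $|\cdot|$ denotes the Euclidean norm of a vector and the Frobenius norm of a tensor.
- We put $H(q,p)=V(q)+\frac12|p|^2$ and $\mu=\pi\otimes\mathrm N(0,I_N)\propto e^{-H}$. The norm of $L^a(\mu)$ is $\|\cdot\|_a$, and $\|\cdot\|=\|\cdot\|_2$. Functions of $q$ are also regarded as functions of $z=(q,p)$.

### 2.1. Target measure

Let $V\in C^\infty(\mathbb R^N)$ and write $S=\nabla^2V$.

**Assumption 2.1.** There are $L,m>0$ and $K\in[0,L]$ such that

1. $-KI\preceq S(q)\preceq LI$ for all $q$;
2. $m\operatorname{Var}_\pi f\le\int|\nabla f|^2\,d\pi$ for all smooth $f\in L^2(\pi)$.

Define
$$\kappa=L/m,\qquad\theta=1+K/m.$$
The Cramér–Rao inequality gives $\kappa\ge1$, so that $1\le\theta\le2\kappa$. For log-concave targets $\theta=1$.

**Assumption 2.2 (smoothness of order $r$).** There is $\gamma\ge1$ such that
$$|\nabla^kV(q)|\le k!\,\gamma^{k-2}L^{k/2}\sqrt N\qquad\text{for all }q\text{ and }3\le k\le2r+2.$$

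The factor $\sqrt N$ is the one that appears for product measures. The condition is invariant under rotations and involves no independence or sparsity. For $k=2$ it follows from Assumption 2.1.

### 2.2. Examples

*Regression and lattice models.* Let $V(q)=\frac12\langle q,Aq\rangle+\sum_a\varphi_a(\langle b_a,q\rangle)$, where $\sum_ab_ab_a^{\top}\preceq\ell I$. Then $|b_a|^2\le\ell$ and $\sum_{a,a'}\langle b_a,b_{a'}\rangle^2\le\ell^2N$. Hence, for $k\ge3$,
$$|\nabla^kV|^2=\sum_{a,a'}\varphi_a^{(k)}\varphi_{a'}^{(k)}\langle b_a,b_{a'}\rangle^k\le\sup_a\|\varphi_a^{(k)}\|_\infty^2\,\ell^kN.$$
In logistic regression $\varphi_a''(t)=\frac14\cosh^{-2}(t/2)$, and Cauchy's estimate gives $|\varphi_a^{(k)}|\le(k-2)!$. With prior precision $A=mI$, both assumptions thus hold for every $r$, with $L=m+\ell$ and $\gamma=\theta=1$. The design and the sample size are arbitrary.

*Gaussian reference measures.* In whitened coordinates the targets of [23] have $V(q)=\frac12|q|^2+\Psi((\mathcal C^N)^{1/2}q)$, where $\mathcal C$ has finite trace $t_s$ on a space $\mathcal H^s$. Suppose that, for $k\ge2$, the $k$th derivative of $\Psi$ has norm at most $k!\rho^k$ on $\mathcal H^s$. Then $|\nabla^kV|\le k!\rho^kt_s^{k/2}$ for $k\ge3$. If $\Psi$ is also a bounded perturbation of a convex functional, the Bakry–Émery and Holley–Stroock criteria [2] give both assumptions with constants independent of $N$.

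### 2.3. The algorithm

The leapfrog map with step $s\in\mathbb R$ is $\psi_s(q,p)=(Q_s,P_s)$, where
$$Q_s=q+sp-\tfrac{s^2}2\nabla V(q),\qquad P_s=p-\tfrac s2\big(\nabla V(q)+\nabla V(Q_s)\big).$$
It preserves Lebesgue measure, and $\psi_s^{-1}=\psi_{-s}=\mathcal F\psi_s\mathcal F$ with $\mathcal F(q,p)=(q,-p)$. Given $h>0$, we write
$$\psi=\psi_h,\qquad z_k=(q_k,p_k)=\psi^kz,\qquad\Delta_k=H(z_k)-H(z).$$

Fix $n\ge1$. From the state $q$, draw independently $p\sim\mathrm N(0,I_N)$ and $J$ uniform on $\{1,\dots,n\}$. Move to $q_J$ with probability $1\wedge e^{-\Delta_J}$, and otherwise stay at $q$.

Let $\mathcal P$ be the lazy version of this kernel, which does nothing with probability $\frac12$. It is $\pi$-reversible and positive semidefinite, with Dirichlet form
$$\mathcal E(f)=\langle f,(I-\mathcal P)f\rangle_\pi=\frac1{4n}\sum_{k=1}^n\int(1\wedge e^{-\Delta_k})\big(f(q_k)-f(q)\big)^2d\mu.$$
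An iteration uses at most $n+1$ gradient evaluations.

### 2.4. Optimal scale $h\approx N^{-1/4}$

This subsection is heuristic. Let $L=1$. One leapfrog step changes the energy by about $h^3\sqrt N$. Adding these errors in absolute value over a duration $\sqrt\kappa$ forces $h\approx(\kappa N)^{-1/4}$, which explains the exponent $\frac34$ in Section 1.

Backward error analysis [4, 14] suggests instead that the integrator nearly conserves
$$H+h^2\Big(\tfrac1{12}\langle Sp,p\rangle-\tfrac1{24}|\nabla V|^2\Big)+\cdots.\tag{2.1}$$
The error would then be $h^2$ times the fluctuation of the bracket, whatever the duration.

There are two obstacles to using this. First, the classical estimates rely on supremum bounds over a region containing the trajectory. Here $|hp|\approx N^{1/4}$ and the first correction in (2.1) has size $\sqrt N$, so those estimates do not apply. Second, a direct application of the Poincaré inequality bounds the fluctuation of the bracket only by $\sqrt{\kappa N}$, which leads back to $\kappa^{3/4}$.

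### 2.5. Statement of main theorem

The absolute constants $C_0,C_2,c_2$ below are fixed in Section 3.

**Theorem 2.3 (Main theorem).** *Let Assumptions 2.1 and 2.2 hold, with $r\ge2$. Given $M\ge1$ and $0<\varepsilon\le\frac12$, set*
$$\lambda=C_2\log\frac{r\gamma\kappa NM}{\varepsilon},\qquad h=\frac{c_2\,(\gamma\kappa N)^{-1/(2r)}}{\gamma\,r^{3/2}\lambda^{3/4}\sqrt{\theta L}\;N^{1/4}},\qquad n=\Big\lceil\frac{C_0}{h\sqrt m}\Big\rceil.$$
*Then every initial law $\nu\le M\pi$ satisfies*
$$\chi^2(\nu\mathcal P^t\,\|\,\pi)\le\varepsilon^2\qquad\text{for all }t\ge C\theta\log(M/\varepsilon).\tag{2.2}$$
*In particular, if Assumption 2.2 holds with $r=2+\lceil\log(\gamma\kappa N)\rceil$, this accuracy is reached after at most*
$$C\,\gamma\,\theta^{3/2}\,\sqrt\kappa\,N^{1/4}\,\log^{13/4}\frac{\gamma\kappa NM}{\varepsilon}$$
*gradient evaluations.*

For fixed $r$, the cost exceeds (1.1) by a factor $(\kappa N)^{1/(2r)}$, apart from logarithms and the dependence on $\gamma$ and $\theta$. The next result uses the smoothness hypothesis of [10, 21].

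**Theorem 2.4 (Lipschitz Hessian).** *Let Assumption 2.1 hold. Suppose that, for some $\gamma\ge1$,*
$$|\nabla^3V(q)[v]|\le\gamma L^{3/2}|v|\qquad\text{for all }q,v.\tag{2.3}$$
*Take $h=c_2\lambda^{-3/4}L^{-1/2}(\gamma^2\theta\kappa N)^{-1/4}$, with $\lambda$ and $n$ defined as above and $r=1$. Then (2.2) holds, at a cost of at most $C\gamma^{1/2}\theta^{5/4}\kappa^{3/4}N^{1/4}\log^{7/4}(\gamma\kappa NM/\varepsilon)$ gradient evaluations.*

**Theorem 2.5 (Lower bound).** *Let $N\ge2$ and $\kappa\ge4$. Let $\mathcal P$ be HMC, lazy or not, with $(h,J)$ drawn at each iteration from any fixed law on $(0,\infty)\times\{1,2,\dots\}$. There are a Gaussian target with $\kappa^{-1}I\preceq S\preceq I$ and a law $\nu\le2\pi$ such that*
$$\|\nu\mathcal P^t-\pi\|_{\mathrm{TV}}\le\tfrac1{10}\quad\Longrightarrow\quad t\,\mathbb E[J]\ge c\sqrt\kappa\,N^{1/4}.$$

These results have two consequences.

- For bounded $\gamma$ and $\theta$, and under the hypotheses of the last part of Theorem 2.3, the worst-case cost of HMC from a warm start is (1.1), up to logarithms.
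- Ill-conditioning calls for longer trajectories. It affects the admissible step size only logarithmically.

## 3. Proof of main theorem

Rescaling $q$ and $h$ by $\sqrt L$, we assume from now on that $L=1$. Section 3.1 outlines the argument, Section 3.2 proves a general mixing bound, and Section 3.3 completes the proof.

### 3.1. Proof strategy

The proof has two independent parts.

The first shows that if the energy error is small with high probability over a duration of order $\sqrt\kappa$, then HMC mixes in $O(\theta\log(M/\varepsilon))$ iterations. As in $L^2$ hypocoercivity [8, 11, 13], we test against approximate solutions of a Poisson equation. We take second differences of the test function along the leapfrog orbit itself. No comparison with the exact flow over long times is needed.

The second part proves energy conservation, and rests on three facts.

- The quantities in (2.1) fluctuate on the scale $\sqrt{\theta N}$, independently of $\kappa$ (Lemma 4.2).
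- There is an explicit substitute for (2.1), built from nearby points of the orbit, which involves only $V$ and $\nabla V$ (Lemma 4.4).
- Its change in one step is of order $2r+1$ in $hN^{1/4}$, because the momentum stays approximately Gaussian along the orbit (Lemma 4.5).

Approximate stationarity of the leapfrog orbit is also the key idea of [10]. We use it in the following form. If $T$ is a volume-preserving bijection and $|H\circ T-H|\le a\le1$ on a set $E$, then a change of variables gives
$$\Big|\int_EG\circ T\,d\mu-\int_{TE}G\,d\mu\Big|\le2a\|G\|_1,\qquad\int_E|G|\circ T\,d\mu\le3\|G\|_1.\tag{3.1}$$

### 3.2. General mixing bound

Let $\mathcal A(\omega)$ be the set of $z$ such that, for all $0\le k\le n$ and $|s|\le h$,
$$h^2\big(|p_k|+|\nabla V(q_k)|\big)\le\omega,\qquad|H(\psi_sz_k)-H(z)|\le\omega.$$

**Proposition 3.1 (Energy conservation implies mixing).** *There are absolute constants $c_0>0$ and $C_0\ge1$ with the following property. Let Assumption 2.1 hold and put $\omega=c_0\theta^{-1/2}$. Suppose that $h\le\omega$, $nh\ge C_0\sqrt\kappa$ and $\mu(\mathcal A(\omega)^c)\le\delta$. Then every bounded $f$ satisfies*
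$$\operatorname{Var}_\pi f\lesssim\theta\big(\mathcal E(f)+\delta\|f\|_\infty^2\big).$$

*Proof.* We may assume that $\pi(f)=0$, $|f|\le1$ and $c_0\le\frac1{10}$. Write $\mathcal A=\mathcal A(\omega)$ and $\mathcal D^2=\mathcal E(f)+\delta$. For a function $G$ on phase space, put $G_k=G\circ\psi^k$.

Let $\Omega$ be the set of $z$ with $h^2(|p|+|\nabla V(q)|)\le\omega$ and $|H(\psi_sz)-H(z)|\le2\omega$ for all $|s|\le h$. Then $\psi^k\mathcal A\subset\Omega$ for $0\le k\le n$.

Let $(T,E)$ be either $(\psi_s,\Omega)$ with $|s|\le h$, or $(\psi^k,\mathcal A)$ with $0\le k\le n$. Since $T^{-1}=\mathcal FT\mathcal F$, we have $|H\circ T^{-1}-H|\le1$ on $\mathcal FE$. Applying (3.1) to $T^{-1}$ and $1_{E^c}$ gives $\mu(\mathcal FE\setminus TE)\le3\delta$, so that $\mu((TE)^c)\le4\delta$. Hence, for $G\in L^2(\mu)$,
$$\Big|\int_E(fG)\circ T\,d\mu-\int fG\,d\mu\Big|\le\big(4\omega\|f\|+2\sqrt\delta\big)\|G\|.\tag{3.2}$$

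*Step 1: increments of $f$.* On $\mathcal A$ the acceptance probabilities are at least $e^{-1}$, so
$$\frac1n\sum_{k=1}^n\|f_k-f\|^2\lesssim\mathcal D^2.\tag{3.3}$$
By (3.1), $\|f_k-f_1\|^2\le3\|f_{k-1}-f\|^2+4\delta$. Averaging the triangle inequality over $k$ yields $\|f_1-f\|\lesssim\mathcal D$. We claim that shorter steps obey the same bound:
$$\big\|(f(Q_s)-f(q))1_\Omega\big\|\lesssim\mathcal D,\qquad|s|\le h.\tag{3.4}$$

Put $a=s/(2h)$, $b=\sqrt{1-a^2}$ and
$$w=\frac{2h^2-s^2}{4hb}\big(\nabla V(Q_s)-\nabla V(q)\big).$$
Direct substitution shows that, for every $\xi\in\mathbb R^N$,
$$Q_h(q,\,ap+b\xi)=Q_h\big(Q_s,\,-aP_s+b(\xi+w)\big).$$
With $G=(f_1-f)^2$, it follows that
$$(f(Q_s)-f(q))^2\le2G(q,ap+b\xi)+2G\big(Q_s,-aP_s+b(\xi+w)\big).$$
Integrate this against $\min\{\varphi(\xi),\varphi(\xi+w)\}\,d\xi$, where $\varphi$ is the standard Gaussian density. On $\Omega$ we have $|w|\le1$, so this measure has mass at least $\frac12$. Thus, on $\Omega$,
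$$(f(Q_s)-f(q))^2\le4G^+(z)+4G^-(\psi_sz),\qquad G^\pm(q,p)=\int G(q,\pm ap+b\xi)\varphi(\xi)\,d\xi.$$
Since $\|G^\pm\|_1=\|G\|_1$, (3.4) follows from (3.1).

*Step 2: the test function.* Let $\mathcal Lu=\operatorname{Tr}\nabla^2u-\langle\nabla V,\nabla u\rangle$. Take $u\in C_c^\infty$ such that $F=-\mathcal Lu$ has $\|F\|=1$. By Lemma 4.1 below,
$$\|\nabla u\|^2\le\kappa,\qquad\|\nabla^2u\|^2\le\theta,\qquad\|S\nabla u\|^2\le\theta.$$
The function $\Gamma(q,p)=\langle\nabla V,\nabla u\rangle-\nabla^2u[p,p]$ has conditional mean $F$ given $q$. Also $\|\Gamma\|^2=1+2\|\nabla^2u\|^2\le3\theta$.

Put $Y_s=\partial_sQ_s=p-s\nabla V(q)$. On $\Omega$, for $|s|\le h$, we have $|Y_s-P_s|\le\omega$ and $h^2|Y_s|\le\omega$. Any matrix-valued function $A$ of $q$ satisfies $\|Ap\|=\|A\|$. So (3.1) gives
$$\|A(Q_s)P_s1_\Omega\|+\|A(Q_s)Y_s1_\Omega\|\lesssim\|A\|.\tag{3.5}$$

Differentiating twice, we find
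$$-\frac{d^2}{ds^2}u(Q_s)=\Gamma(\psi_sz)-e_s-e_s',$$
where $e_s=\nabla^2u(Q_s)[Y_s,Y_s]-\nabla^2u(Q_s)[P_s,P_s]$ and
$$\begin{aligned}e_s'&=\langle\nabla V(Q_s)-\nabla V(q),\nabla u(Q_s)\rangle\\&=\int_0^s\langle Y_t,(S\nabla u)(Q_t)\rangle\,dt+\int_0^s\!\!\int_t^s\langle S(Q_t)Y_t,\nabla^2u(Q_{t'})Y_{t'}\rangle\,dt'\,dt.\end{aligned}$$
In the double integral, bound $|S(Q_t)Y_t|$ by $\omega/h^2$. Then (3.5) gives
$$\|e_s1_\Omega\|+\|e_s'1_\Omega\|\lesssim\omega\|\nabla^2u\|+h\|S\nabla u\|\lesssim\omega\sqrt\theta.$$

Now define
$$\phi=\frac{u(Q_h)-u(q)}h,\qquad\beta=\frac{\phi_{-1}-\phi}h=-\int_{-h}^h\frac{h-|s|}{h^2}\,\frac{d^2}{ds^2}u(Q_s)\,ds.$$
The function $\phi$ is an average of $\langle\nabla u(Q_s),Y_s\rangle$. Therefore $\|\phi1_\Omega\|\lesssim\sqrt\kappa$, while $\|\beta1_\Omega\|\lesssim\sqrt\theta$.

In $\int_\Omega f(q)\Gamma(\psi_sz)\,d\mu$, replace $f(q)$ by $f(Q_s)$ using (3.4). Then apply (3.2) with $G=\Gamma$, and average over $s$. This gives
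$$\int_\Omega f\beta\,d\mu=\langle f,F\rangle_\pi+O\big(\sqrt\theta(\mathcal D+\omega\|f\|)\big).\tag{3.6}$$

*Step 3: averaging along the orbit.* Apply (3.2) with $T=\psi^k$ and $G=\beta1_\Omega$. Since $\|\beta_k1_{\mathcal A}\|\lesssim\sqrt\theta$, we obtain
$$\int_\Omega f\beta\,d\mu=\int_{\mathcal A}f\beta_k\,d\mu+O\big(\sqrt\theta(\|f_k-f\|+\omega\|f\|+\sqrt\delta)\big).$$
Average over $k=1,\dots,n$. The sum $\sum_k\beta_k=(\phi-\phi_n)/h$ telescopes, and $\|(\phi-\phi_n)1_{\mathcal A}\|\lesssim\sqrt\kappa$. Together with (3.3) and (3.6), this shows that
$$\langle f,F\rangle_\pi\lesssim\sqrt\theta\,\mathcal D+\Big(\omega\sqrt\theta+\frac{\sqrt\kappa}{nh}\Big)\|f\|\le\sqrt\theta\,\mathcal D+(c_0+C_0^{-1})\|f\|.$$
By Lemma 4.1, the supremum of the left side over $u$ is $\|f\|$. For small $c_0$ and large $C_0$, the last term can be absorbed. ∎

### 3.3. Proof of main theorem

The second ingredient is proved in Section 4.5.

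**Proposition 3.2 (Long-time energy conservation).** *Let Assumption 2.1 hold, and let $\lambda\ge3$. Under Assumption 2.2, put*
$$\mathfrak e=r^3\lambda^{3/2}h^2\sqrt{\theta N}+n\sqrt{\lambda N}\,\big(C_1\gamma r^{3/2}\lambda^{1/2}hN^{1/4}\big)^{2r+1},$$
*where $C_1$ is an absolute constant. Under (2.3), put instead*
$$\mathfrak e=\lambda^{3/2}h^2\sqrt N\,(\sqrt\theta+\gamma nh).$$
*In either case, if $\mathfrak e\le c$, then $\mu(\mathcal A(C\mathfrak e)^c)\lesssim ne^{-\lambda}$.*

*Proof of Theorems 2.3 and 2.4.* In both cases $n\le2C_0\sqrt\kappa/h$ and $h\lesssim c_2\theta^{-1/2}$.

In the setting of Theorem 2.3, the first term of $\mathfrak e$ is at most $c_2^2\theta^{-1/2}$. Since $r\ge2$, the second is at most
$$2C_0C_1\gamma r^{3/2}\lambda\sqrt\kappa\,N^{3/4}\cdot\frac{(C_1c_2)^{2r}}{\gamma\kappa N\,\theta^r\lambda^{r/2}}\le2C_0C_1r^{3/2}(C_1c_2)^{2r}\theta^{-1/2}.$$
In the setting of Theorem 2.4, the bound $\theta\le2\kappa$ gives $\mathfrak e\lesssim C_0c_2^2\theta^{-1/2}$.

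Thus, for a small absolute $c_2$, Proposition 3.2 verifies the hypotheses of Proposition 3.1 with $\delta=Cne^{-\lambda}$. The number $n$ is bounded by a fixed polynomial in $r,\gamma,\kappa,N$ and $\lambda$. For large $C_2$ we therefore have $\theta\delta M^2\le c\varepsilon^2$, with $c$ as small as we wish.

Let $f^{(t)}=d(\nu\mathcal P^t)/d\pi-1$. Then $f^{(t+1)}=\mathcal Pf^{(t)}$, $|f^{(t)}|\le M$ and $\|f^{(0)}\|^2\le M$. Since $0\preceq\mathcal P\preceq I$,
$$\|f^{(t+1)}\|^2\le\|f^{(t)}\|^2-\mathcal E(f^{(t)})\le\Big(1-\frac1{C\theta}\Big)\|f^{(t)}\|^2+\delta M^2.$$
Hence $\|f^{(t)}\|^2\le Me^{-t/(C\theta)}+C\theta\delta M^2$, which gives (2.2). The cost bounds follow on multiplying the number of iterations by $n+1$. ∎

## 4. Key estimates

Section 4.1 contains the concentration estimates, and Section 4.2 applies them to short trajectories. Sections 4.3 and 4.4 construct an almost conserved quantity, from which Section 4.5 derives Proposition 3.2. Section 4.6 proves the lower bound. Assumption 2.1, with $L=1$, is in force until the end of Section 4.5.

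### 4.1. Technical lemmas

We use two standard facts.

- *Hypercontractivity* [15, Theorem 5.10]. A polynomial $X$ of degree at most $a$ in a Gaussian vector satisfies $\|X\|_b\le(b-1)^{a/2}\|X\|_2$ for $b\ge2$. By Minkowski's inequality this extends to vector-valued $X$.
- *Exponential concentration* [2, Section 4.4]. If a probability measure satisfies $\operatorname{Var}\varphi\le\vartheta\,\mathbb E|\nabla\varphi|^2$, then every 1-Lipschitz $\varphi$ has $\|\varphi-\mathbb E\varphi\|_a\lesssim a\sqrt\vartheta$ for $a\ge1$.

In particular $\pi$ has exponential tails, which justifies the integrations by parts below.

**Lemma 4.1.** *The space $\mathcal L(C_c^\infty)$ is dense in the centred functions of $L^2(\pi)$. For $u\in C_c^\infty$ and $F=-\mathcal Lu$,*
$$\|\nabla u\|^2\le\kappa\|F\|^2,\qquad\|\nabla^2u\|^2\le\theta\|F\|^2,\qquad\|S\nabla u\|^2\le\theta\|F\|^2.$$

*Proof.* If $g\in L^2(\pi)$ is orthogonal to $\mathcal L(C_c^\infty)$, then $g$ is smooth and $\mathcal Lg=0$. So $\|\nabla(\chi g)\|=\|g\nabla\chi\|$ for every cutoff function $\chi$. Letting $\chi\uparrow1$ shows that $g$ is constant.

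The first inequality follows from $\|\nabla u\|^2=\langle u,F\rangle_\pi\le\sqrt\kappa\,\|\nabla u\|\|F\|$. Bochner's identity
$$\|F\|^2=\|\nabla^2u\|^2+\int\langle S\nabla u,\nabla u\rangle\,d\pi$$
then gives the second, because $\theta=1+K\kappa$. For the third, use the same identity and $S^2\preceq(1-K)S+KI$. ∎

Put $\mathcal I=\|\nabla V\|^2$ and
$$\Xi=\big||\nabla V|^2-\mathcal I\big|+|\langle Sp,p\rangle-\mathcal I|+|\langle Sp,\nabla V\rangle|.$$
The point of the next lemma is that $\kappa$ does not appear. For convex $V$, upper tail bounds on $|\nabla V|$ that are free of $\kappa$ are due to Lee, Shen and Tian [17]. The duality argument below is of the kind used in [3].

**Lemma 4.2 (Concentration).** *For $a\ge2$,*
$$\|p\|_a+\|\nabla V\|_a\lesssim\sqrt{aN},\qquad\|\Xi\|_a\lesssim a^{3/2}\sqrt{\theta N}.$$

*Proof.* Integration by parts gives
$$\int|\nabla V|^ad\pi=\int\operatorname{div}\big(|\nabla V|^{a-2}\nabla V\big)d\pi\le(N+a-2)\int|\nabla V|^{a-2}d\pi.$$
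By Hölder's inequality, $\|\nabla V\|_a^2\le N+a-2$. The same holds for $p$.

For smooth Lipschitz $\varphi$, and $u,F$ as in Lemma 4.1,
$$\langle\varphi(\nabla V),F\rangle_\pi=\int\langle(\nabla\varphi)(\nabla V),S\nabla u\rangle\,d\pi\le\sqrt\theta\,\|(\nabla\varphi)(\nabla V)\|\,\|F\|.$$
By density, the law of $\nabla V$ satisfies a Poincaré inequality with constant $\vartheta=\theta$. Hence $\big\||\nabla V|-\sqrt{\mathcal I}\big\|_{2a}\lesssim a\sqrt\theta$. The Cauchy–Schwarz inequality now bounds the first term of $\Xi$.

Next let $t=\pm1/(2\sqrt N)$. The map $q\mapsto q+t\nabla V(q)$ is a diffeomorphism, so
$$Z=V(q)-V(q+t\nabla V(q))+\log\det(I+tS)$$
satisfies $\int e^Zd\pi=1$. In particular $\|Z^+\|_a\lesssim a$. Moreover,
$$Z\ge t\big(\operatorname{Tr}S-|\nabla V|^2\big)-\tfrac12t^2|\nabla V|^2-t^2N.$$
Using both signs of $t$, we get $\big\|\operatorname{Tr}S-|\nabla V|^2\big\|_a\lesssim a\sqrt N$.

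Finally, hypercontractivity conditionally on $q$ bounds the $L^a$ norms of $\langle Sp,p\rangle-\operatorname{Tr}S$ and of $\langle Sp,\nabla V\rangle$ by $Ca\sqrt N$. ∎

### 4.2. Short trajectories

Fix an integer $r\ge1$ and $\lambda\ge3$, and put
$$\tau=rh,\qquad B=\sqrt{\lambda N},\qquad\eta=\lambda^{3/2}\tau^2\sqrt{\theta N}.$$
We assume that $r\eta\le c$ for a small absolute $c$. Then $\tau\le1$ and $\tau^2B\le\eta\le1$. Define
$$D(y,x)=V(y)-V(x)-\langle\nabla V(x),y-x\rangle.$$

Let $z(t)=(q(t),p(t))$ be the exact Hamiltonian flow from $z$. As in [27], we exploit the fact that it preserves $\mu$. Let $\Omega_0$ be the set of $z$ such that
$$|p|+|\nabla V(q)|\le CB,\qquad\tau^2\Xi(z)+\tau\int_{-\tau}^\tau\Xi(z(t))\,dt\le C\eta.$$
This set is invariant under $\mathcal F$. By Lemma 4.2 with $a=\lambda$, and the inequalities of Minkowski and Markov, we can fix $C$ so that $\mu(\Omega_0^c)\le2e^{-\lambda}$.

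For $s>0$, write $(q_j,p_j)=\psi_s^jz$ and $g_j=\nabla V(q_j)$. The definition of $\psi_s$ gives $q_{j+1}-2q_j+q_{j-1}=-s^2g_j$. Hence, for $j\ge0$,
$$q_j=q+jsp-s^2\sum_{l=0}^{j-1}w_{jl}\,g_l,\qquad w_{jl}\ge0,\qquad\sum_lw_{jl}=\tfrac12j^2,\tag{4.1}$$
with $w_{j0}=j/2$ and $w_{jl}=j-l$ for $l\ge1$. Negative $j$ are handled by reversing $p$. Expanding the kinetic energy about the half-step momentum gives
$$H(\psi_sz)-H(z)=\tfrac12\big(D(q_1,q_0)-D(q_0,q_1)\big)+\tfrac{s^2}8\big(|g_1|^2-|g_0|^2\big).\tag{4.2}$$

**Lemma 4.3.** *Let $z\in\Omega_0$, $0<s\le h$ and $|i|,|j|\le r$. Then*

1. $|p_j|+|g_j|\lesssim B$;
2. $D(q_i,q_j)=\frac12(i-j)^2s^2\mathcal I+O(\eta)$;
3. $\tau^2\langle g_i,g_j\rangle=\tau^2\mathcal I+O(\eta)$;
4. $H(\psi_s^iz)-H(\psi_s^jz)=O(|i-j|\eta)$.

*Proof.* One step multiplies $|p_j|+|g_j|$ by at most $1+3s$, which gives (1). By Gronwall's inequality the same bound holds along the exact flow for $|t|\le\tau$.

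Along both trajectories, the position stays within $O(\tau B)$ of $q$, and the force within $O(\tau B)$ of $\nabla V(q)$. By (4.1), both $q_j$ and $q(js)$ then equal $q+jsp-\frac12(js)^2\nabla V(q)+O(\tau^3B)$. Thus
$$|q_j-q(js)|\lesssim\tau^3B.\tag{4.3}$$

The partial gradients of $D(y,x)$ have norm at most $|y-x|$. So replacing $q_i,q_j$ by $q(is),q(js)$ changes $D$ by $O(\tau^4B^2)=O(\eta)$. Along the exact flow,
$$D(q(t_2),q(t_1))=\int_{t_1}^{t_2}\!\!\int_{t_1}^t\langle S(q(t'))p(t'),p(t)\rangle\,dt'\,dt.$$
Since $p(t)=p(t')-(t-t')\nabla V(q(t'))+O(\tau^2B)$, the integrand is $\mathcal I+O(\Xi(z(t'))+\tau^2B^2)$. This proves (2).

We have $\frac d{dt}|\nabla V(q(t))|^2=2\langle Sp,\nabla V\rangle$. Hence $\tau^2|\nabla V(q(t))|^2=\tau^2\mathcal I+O(\eta)$, and (4.3) transfers this to $g_j$. Statement (3) follows by polarization, because $\tau^2|g_i-g_j|^2\lesssim\tau^4B^2$. Finally, (2), (3) and (4.2) give (4). ∎

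### 4.3. A discrete shadow energy

In this subsection the step is $s=h$. The idea of computing modified energies from differences along a numerical trajectory is due to Skeel and Hardy [26]. We use a form to which Lemma 4.3 applies term by term.

Let $v_l=(q_{l+1}-q_l)/h$, so that $v_l-v_{l-1}=-hg_l$. For $1\le j\le r$, define $E_j$ by
$$2jE_j(z)=\sum_{l=1-j}^jV(q_l)+j|v_0|^2+\sum_{i=1}^{j-1}\langle v_{j-i}-v_0,\,v_0-v_{-i}\rangle.\tag{4.4}$$
We combine these with the central difference weights
$$a_j=\frac{(-1)^{j+1}(r!)^2}{j\,(r-j)!\,(r+j)!}.$$
Clearly $|ja_j|\le1$. Lagrange interpolation shows that
$$\sum_{j=1}^ra_j\big(\wp(j)-\wp(-j)\big)=\wp'(0)\qquad\text{for every polynomial }\wp\text{ of degree at most }2r.\tag{4.5}$$
In particular $\sum_j2ja_j=1$. Set
$$\widetilde H=\sum_{j=1}^r2ja_jE_j,\qquad R=\sum_{j=1}^ra_j\big(D(q_j,q)-D(q_{-j},q)\big).$$

**Lemma 4.4 (Shadow energy).** *We have $\widetilde H-\widetilde H\circ\psi^{-1}=R$. There is a number $b$, independent of $z$, such that $\widetilde H=H+b+O(r\eta)$ on $\Omega_0$.*

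*Proof.* The velocity terms of (4.4) add up to
$$U=\sum_{|l|<j}\langle v_0,v_l\rangle-\sum_{i=1}^{j-1}\langle v_{j-i},v_{-i}\rangle.$$
Composing with $\psi^{-1}$ lowers every index by one. The second sum, minus its shifted version, is $\langle v_{j-1},v_{-1}\rangle-\langle v_0,v_{-j}\rangle$. Therefore
$$U-U\circ\psi^{-1}=\Big\langle v_0-v_{-1},\sum_{l=-j}^{j-1}v_l\Big\rangle=-\langle g_0,q_j-q_{-j}\rangle.$$
The potential terms contribute $V(q_j)-V(q_{-j})$. So $2j(E_j-E_j\circ\psi^{-1})=D(q_j,q)-D(q_{-j},q)$, which proves the identity.

For the second claim, substitute $V(q_l)=V(q)+\langle g_0,q_l-q\rangle+D(q_l,q)$ in (4.4). Each $v_l-v_0$ is $\pm h$ times a sum of $|l|$ forces $g_i$. Each $q_l-q-lhv_0$ is $-h^2$ times a sum of at most $j^2$ forces. Furthermore,
$$\sum_{l=1-j}^jl=j,\qquad|v_0|^2+h\langle g_0,v_0\rangle=|p|^2-\tfrac{h^2}4|g_0|^2.$$
It follows that
$$2j(E_j-H)=\sum_{l=1-j}^jD(q_l,q)+h^2\sum_{|i|,|l|\le j}\alpha_{il}\langle g_i,g_l\rangle,$$
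where the $\alpha_{il}$ depend only on $j$ and $\sum|\alpha_{il}|\lesssim j^3$. By Lemma 4.3, $E_j-H$ is a constant plus $O(\eta)$ on $\Omega_0$. Summing over $j$ completes the proof. ∎

### 4.4. Remainder estimates

**Lemma 4.5.** *Let Assumption 2.2 hold. There is an absolute constant $C_1$ such that, if $x:=C_1\gamma r^{3/2}\lambda^{1/2}hN^{1/4}\le1$, then*
$$\|R1_{\Omega_0}\|_\lambda\le Bx^{2r+1}.$$

*Proof.* Put $d=2r+1$. For fixed $z$, we regard $q_j=q_j(s)$, $p_j=p_j(s)$ and $R=R(s)$ as functions of the step size. In particular, $q_j(s)$ now denotes the $j$th leapfrog position for step $s$.

*Step 1: $R$ vanishes to order $d$ at $s=0$.* We claim that the coefficient of $s^i$ in the Taylor series of $q_j(s)$ is a polynomial in $j\in\mathbb Z$ of degree at most $i$. The first two coefficients are $q$ and $jp$. For $i\ge2$, use the recursion $q_{j+1}-2q_j+q_{j-1}=-s^2\nabla V(q_j)$. By induction, the second difference in $j$ of the $i$th coefficient is a polynomial of degree at most $i-2$. This proves the claim.

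For $i\ge1$ these polynomials vanish at $j=0$. The Taylor series of $D(y,q)$ in $y-q$ starts at order two. So the coefficient of $s^i$ in $D(q_j(s),q)$ is a polynomial of degree at most $i$ that is divisible by $j^2$. By (4.5), $R(s)=O(s^d)$ as $s\to0$. Taylor's formula gives
$$|R(h)|\le\int_0^hd\,(h-s)^{d-1}\,\frac{|R^{(d)}(s)|}{d!}\,ds.\tag{4.6}$$

*Step 2: Gaussian contractions.* Let $T$ be a symmetric tensor of order at least $a$. By Wick's formula, $\mathbb E|T[p^{\otimes a}]|^2$ is a sum of $(2a-1)!!\le a^a$ terms. Each is the squared norm of an $i$-fold trace of $T$ with $i\le a/2$, and so is at most $N^{a/2}|T|^2$. Hypercontractivity then gives
$$\|T[p^{\otimes a}]\|_b\le(ab)^{a/2}N^{a/4}|T|,\qquad b\ge2.$$

Define $\Lambda(z)$ to be the least number, not smaller than $\sqrt B$, such that
$$|\nabla^kV(q)[p^{\otimes a}]|\le k!\,\gamma^{k-2}\sqrt N\,\Lambda(z)^a\qquad\text{for }2\le k\le d+1,\ 0\le a\le k.\tag{4.7}$$
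The case $a=0$ is Assumption 2.2. For $a\ge1$, the choice $b=d\lambda/a\ge2$ in the Gaussian bound gives
$$\int\Lambda^{d\lambda}d\mu\lesssim d^2\big(\sqrt{d\lambda}\,N^{1/4}\big)^{d\lambda}.$$

Put $\Lambda_s=\max_{|j|\le r}\Lambda(\psi_s^jz)$. By Lemma 4.3(4), the energy errors of these points are at most one on $\Omega_0$. So (3.1) yields
$$\|\Lambda_s^d1_{\Omega_0}\|_\lambda\le\big(C\sqrt{r\lambda}\,N^{1/4}\big)^d,\qquad0<s\le h.\tag{4.8}$$

*Step 3: derivatives in the step size.* Fix $z\in\Omega_0$ and $0<s\le h$. For an absolute constant $c_1\le\frac14$ to be chosen, put
$$\sigma=\frac{c_1}{\gamma r\Lambda_s},\qquad\sigma_0=\frac{c_1}{\gamma r\sqrt B}.$$
Then $\sigma\le\sigma_0$. Also $h\le\sigma_0$, provided that $C_1\ge1/c_1$.

For a smooth function $y(t)$, define the submultiplicative seminorm
$$[y]=\sum_{i=0}^d\frac{\sigma^i}{i!}\,|y^{(i)}(0)|.$$
Write
$$q_j(s+t)=q_j(s)+jt\,p_j(s)+y_j(t),$$
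so that $y_j(0)=0$. We claim that $[y_j]\le1/(4\gamma)$ for $|j|\le r$.

By symmetry it is enough to treat $j\ge0$, and $y_0=0$. Suppose that the claim holds for $0\le l<j$. Then $r\sigma\Lambda_s+[y_l]\le1/(2\gamma)$. Expand $\nabla V$ about $q_l(s)$, modulo $t^{d+1}$, and expand the powers of $ltp_l+y_l$ binomially. By (4.7),
$$[\nabla V(q_l(s+\cdot))]\le|g_l|+\sum_{k=2}^{d+1}k\,\gamma^{k-2}\sqrt N\,\big(r\sigma\Lambda_s+[y_l]\big)^{k-1}\lesssim B.$$
By (4.1),
$$y_j(t)=jt\,(p-p_j(s))-\sum_{l<j}w_{jl}\Big((s+t)^2\nabla V(q_l(s+t))-s^2g_l\Big).$$
Since $|p-p_j(s)|\lesssim rhB$, we get $[y_j]\lesssim r^2\sigma_0^2B=c_1^2/\gamma^2$. The implied constant does not depend on $c_1$, so a small $c_1$ closes the induction.

Modulo $t^{d+1}$, we now have
$$D(q_j(s+t),q)=D(q_j(s),q)+\langle g_j-g_0,\,jtp_j+y_j\rangle+\sum_{k=2}^d\frac1{k!}\nabla^kV(q_j(s))\big[(jtp_j+y_j)^{\otimes k}\big].$$
The term that is linear in $t$ does not contribute to the coefficient of $t^d$. That coefficient is therefore at most
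$$\sigma^{-d}\Big(|g_j-g_0|\,[y_j]+\sqrt N\sum_{k\ge2}\gamma^{k-2}(2\gamma)^{-k}\Big)\lesssim B\sigma^{-d}.$$
Hence $|R^{(d)}(s)|/d!\lesssim rB(\gamma r\Lambda_s/c_1)^d$. Insert this in (4.6), and apply Minkowski's inequality and (4.8). The lemma follows for large $C_1$. ∎

Under (2.3) we take $r=1$ and use a simpler modified energy. A one-step bound of the following order appears in [10]; we give a short proof in the form needed here.

**Lemma 4.6.** *Let (2.3) hold. Put $\widetilde H=H-\frac{h^2}8|\nabla V|^2$ and $R=\widetilde H-\widetilde H\circ\psi^{-1}$. Then $\widetilde H=H-\frac{h^2}8\mathcal I+O(\eta)$ on $\Omega_0$, and*
$$\|R1_{\Omega_0}\|_\lambda\lesssim\gamma\lambda^{3/2}h^3\sqrt N.$$

*Proof.* The first claim is Lemma 4.3(3). Put $\mathcal T(x,y)=\frac12(D(y,x)-D(x,y))$. By (4.2) and reversal of $p$, it is enough to bound $\mathcal T(q,q_1)$ on $\Omega_0$. Let
$$\Theta=|\nabla^3V[p,p,p]|+|\nabla^3V[p,p]|+|\langle Sp,\nabla V\rangle|+|\nabla V|,\qquad\bar\Theta=\frac1h\int_0^h\Theta(z(t))\,dt.$$
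By (2.3), the tensor $\nabla^3V$ and its trace both have norm at most $\gamma\sqrt N$. Wick's formula, hypercontractivity and Lemma 4.2 give $\|\bar\Theta\|_\lambda\lesssim\gamma\lambda^{3/2}\sqrt N$.

Let $g(t)=\nabla V(q(t))$. Then $\dot g=Sp$, and
$$\ddot g=\nabla^3V[p,p]-Sg,\qquad\tfrac d{dt}\langle\dot g,p\rangle=\nabla^3V[p,p,p]-2\langle\dot g,g\rangle.$$
So $p$, $\dot g$ and $\langle\dot g,p\rangle$ all vary by $O(h\bar\Theta)$ on $[0,h]$. We have
$$\mathcal T(q,q(h))=\frac12\int_0^h\!\!\int_0^h\operatorname{sgn}(t-t')\,\langle\dot g(t'),p(t)\rangle\,dt'\,dt.$$
Expanding $p(t)$ about $t'$, and using $h^2B\le1$, we find
$$\langle\dot g(t'),p(t)\rangle=\langle\dot g(0),p(0)\rangle-\tfrac12(t-t')^2|\dot g(0)|^2+O\big(h\bar\Theta+h\Theta(z(t'))\big).$$
The two explicit terms are symmetric in $(t,t')$ and integrate to zero. Thus $\mathcal T(q,q(h))=O(h^3\bar\Theta)$.

It remains to replace $q(h)$ by $q_1$, which is at distance $O(h^3B)$. At $y=q(h)$,
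$$\nabla_y\mathcal T(q,y)=\frac12\int_0^h\big(\dot g(t)-S(q(h))p(t)\big)dt=O(h^2\bar\Theta).$$
On the segment from $q(h)$ to $q_1$, we have $\nabla_y^2\mathcal T=-\frac12\nabla^3V(y)[y-q]=O(\gamma hB)$. The replacement therefore costs
$$O(h^5B\bar\Theta+\gamma h^7B^3)=O(h^3\bar\Theta+\gamma h^3B).$$
Taking $L^\lambda$ norms completes the proof. ∎

### 4.5. Long trajectories

*Proof of Proposition 3.2.* Take $\widetilde H$ and $R$ from Lemmas 4.4 and 4.5, or from Lemma 4.6. The condition $\mathfrak e\le c$ implies the smallness hypotheses of these lemmas. Let $\varrho$ be the resulting bound on $\|R1_{\Omega_0}\|_\lambda$, so that $r\eta+n\varrho\lesssim\mathfrak e$. By Markov's inequality, the set
$$\mathcal G=\Omega_0\cap\{|R|\le e\varrho\}$$
has $\mu(\mathcal G^c)\le3e^{-\lambda}$.

Suppose that $k\le n$ and $z_0,\dots,z_k\in\mathcal G$. Then
$$|\widetilde H(z_k)-\widetilde H(z_0)|=\Big|\sum_{i=1}^kR(z_i)\Big|\le en\varrho.$$
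At both endpoints, $\widetilde H-H$ is within $O(r\eta)$ of the same constant. Together with parts (1) and (4) of Lemma 4.3, this gives
$$h^2\big(|p_k|+|\nabla V(q_k)|\big)+\sup_{|s|\le h}|H(\psi_sz_k)-H(z_0)|\lesssim\mathfrak e.\tag{4.9}$$
In particular $|\Delta_{k+1}|\le1$. Applying (3.1) with $T=\psi^{k+1}$, we obtain
$$\mu\{z_0,\dots,z_k\in\mathcal G,\ z_{k+1}\notin\mathcal G\}\le3\mu(\mathcal G^c).$$
Now sum over the first exit time from $\mathcal G$. Outside a set of measure $O(ne^{-\lambda})$, all of $z_0,\dots,z_n$ lie in $\mathcal G$, and then (4.9) holds for every $k\le n$. ∎

### 4.6. Lower bound

The calculation below is a Gaussian acceptance estimate in the tradition of [16]. A one-step version is used in [6], and the necessity of $\sqrt\kappa$ is shown in [6, 7].

*Proof of Theorem 2.5.* Let $V$ be diagonal and quadratic. Give the first coordinate $q^{(1)}$ the frequency $\kappa^{-1/2}$, and give the others independent frequencies that are uniform on $[\frac12,1]$.

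Put $f=\sin(q^{(1)}/\sqrt\kappa)$ and $\nu=(1+f)\pi$. Then $\|f\|^2=\frac12(1-e^{-2})>\frac25$. By reversibility and Bernoulli's inequality,
$$2\|\nu\mathcal P^t-\pi\|_{\mathrm{TV}}\ge\langle f,\mathcal P^tf\rangle_\pi\ge\|f\|^2-t\,\mathcal E(f).$$
Since $1\wedge e^{-\Delta}\le e^{-\Delta/2}$, it suffices to prove that, for each fixed $(h,J)$,
$$\mathbb E\int e^{-\Delta_J/2}\big(f(q_J)-f(q)\big)^2d\mu\lesssim\frac J{\sqrt\kappa\,N^{1/4}},\tag{4.10}$$
where $\mathbb E$ averages over the frequencies. Indeed, some choice of frequencies then has $\mathcal E(f)\lesssim\mathbb E[J]/(\sqrt\kappa N^{1/4})$.

The integral in (4.10) factorizes over coordinates. For a coordinate of frequency $\omega$, put $x=h\omega$. In the standard Gaussian variables $(\omega q,p)$, the map $\psi^J$ has matrix
$$A=\begin{pmatrix}T&xU\\-x(1-x^2/4)U&T\end{pmatrix},\qquad T=T_J(1-\tfrac{x^2}2),\quad U=U_{J-1}(1-\tfrac{x^2}2),$$
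where $T_J$ and $U_{J-1}$ are Chebyshev polynomials. Put $\mathfrak t=1\wedge Jh$.

*The first coordinate.* By the Cauchy–Schwarz inequality and reversibility, its factor is at most $\int(f(q_J)-f(q))^2d\mu$. If $Jx\le1$, then $|T-1|+x|U|\lesssim Jx$. The factor is therefore
$$O\big(1\wedge J^2h^2/\kappa\big)=O\big(Jh\mathfrak t/\sqrt\kappa\big).$$

*The other coordinates.* Since $\det A=1$, each contributes
$$\det\big(\tfrac12(I+A^{\top}A)\big)^{-1/2}=\big(1+x^6U^2/64\big)^{-1/2}.$$
For $x\ge2$ we have $|U|\ge1$. If $h\ge4$, the product of these factors is thus at most $(1+(h/4)^6)^{-(N-1)/2}\lesssim h^{-1}2^{-N/2}$, and (4.10) follows.

Let $h<4$. For $x<2$ we have $x|U|\ge|\sin\alpha|$, where $\alpha=2J\arcsin(h\omega/2)$. This is an increasing convex function of $\omega$ with derivative at least $Jh$. So, on the event $\{x<2\}$, the variable $\alpha$ has a nonincreasing density on an interval, bounded by $2/(Jh)$.

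For $0<a\le1$, the probability that $x<2$ and $\alpha$ lies within $a$ of a zero of the sine is then at most $8a/(Jh)+a$. To see this, bound the first two such intervals using the supremum of the density, and compare each later one with the preceding period. Taking $a=\mathfrak t/20$ shows that $x|U|\ge c\mathfrak t$ with probability at least $\frac12$.

The expected product of the $N-1$ factors is therefore at most $\exp(-cNh^4\mathfrak t^2)$. With $y=h^4\mathfrak t^2$, we have
$$h\mathfrak t\,e^{-cNy}\le y^{1/4}e^{-cNy}\lesssim N^{-1/4}.$$
This proves (4.10). ∎

## 5. Conclusion

From a warm start, standard HMC samples a wide class of smooth nonproduct targets with $\sqrt\kappa\,N^{1/4}$ gradient evaluations, up to logarithms, and this order cannot be improved by state-independent tuning. The behaviour previously known for Gaussians thus extends to models such as logistic regression, and to smooth versions of the targets in [23]. Several questions remain open.

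- We have not identified the limiting law of the energy error. The optimal acceptance probability $0.651$, known for product targets [5], is therefore not established here.
- An unadjusted phase supplies a warm start at a cost of order $N^{1/4}$ in the dimension [29]. It is natural to ask whether unadjusted HMC can do so within the budget (1.1).
- Theorems 2.3 and 2.4 leave open the optimal exponent of $\kappa$ when only a few derivatives are bounded.
- Proposition 3.2 concerns only the integrator. It may therefore be useful for algorithms that choose the trajectory length adaptively, such as the No-U-Turn sampler.
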